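\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small retracts and projections]{Small retracts and linear projections in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of H\'ajek and Medina that a separable Banach space with a small compact Lipschitz retract has the $\pi$-property. The hypothesis is unchanged and the bound on the projections is slightly better.

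The proof consists of one average over a cube and one application of the Hahn--Banach theorem. It uses neither Bourgain's almost extension theorem, nor the differentiability of Lipschitz maps, nor the theory of nuclear operators.

In the last part we also shorten the proof of the companion result, that a space with a finite dimensional decomposition has a small convex Lipschitz retract.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lindenstrauss \cite{Lin64}, it has been known that a Lipschitz retraction can often be averaged into a linear projection. This note deals with retractions whose range is compact.

Godefroy and Ozawa \cite{GO14} asked if each separable Banach space can be retracted, in a Lipschitz way, onto a compact convex set with dense linear span. H\'ajek and Medina \cite{HM21} found such a retraction in every space with a finite dimensional decomposition (FDD for short). Their main theorem \cite[Theorem 4.7]{HM21} goes the other way: if $X$ has a Lipschitz retract $K$ which is \emph{small}, then $X$ has the $\pi$-property. Smallness means that, for subspaces $E$ running through an increasing sequence with dense union, $K$ contains a ball of $E$ of radius $r$ and lies within distance $h$ of $E$, where $h/r$ is exponentially small in $\dim E$. No convexity is assumed.

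The proof in \cite{HM21} has three stages. A lemma of V.~Milman, proved by an argument with nuclear operators communicated by W.~B.~Johnson, replaces $X$ by a subspace $G\supset E$ of controlled dimension. The smoothing theorem of Bourgain \cite{Bou87} and Begun \cite{Beg99} then turns the retraction into a map $G\to E$ with a good Lipschitz constant. Finally, the almost everywhere defined derivative of this map is averaged over a sequence of thickened cross-polytopes, and a limit is taken. The later paper \cite{HM22} on the bounded approximation property goes through the same stages, and we know of no other proof.

Our purpose is to give a simpler one (Theorem \ref{main}). It rests on the observation that no map from $G$ to $E$, linear or not, needs to have a good Lipschitz constant. If $E$ is normed by $N$ functionals, it is enough to find, for any $N$ given vectors, a projection onto $E$ which is well bounded \emph{on those $N$ vectors} (Lemma \ref{HB}). This weaker task is easy (Lemma \ref{cube}). We take an arbitrary smooth $E$-valued approximation of the retraction and average its derivative over a cube which has the given vectors among its edge directions. Along an edge, the average is a difference of values on two opposite faces, so no estimate of the derivative is required. For an $L$-Lipschitz retraction we obtain the bound $6L/(1-\ep)$, where \cite{HM21} has $8L/(1-\ep)$.

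Several of the ideas are borrowed. Lemma \ref{HB} is a variant of Milman's lemma \cite[Lemma 4.2]{HM21} with a weaker hypothesis. We prove it from scratch, but the use of a finite norming set together with traces comes from that lemma and from the trace duality of \cite{JKMR79}. The correction of an averaged derivative to a projection, by means of an Auerbach basis and an inversion, is as in \cite{HM21}. Averaging over a cube in order to turn derivatives into differences is the device behind the lifting theorem of Godefroy and Kalton \cite[Theorem 3.1]{GK03}; see \cite{Jun26} for a recent use. Our contribution is to build the cube on the very vectors, linearly dependent or not, which the Hahn--Banach theorem has to test. This is what removes the second stage above and most of the third.

The final section is independent of the main proof. There we return to the retraction constructed in \cite{HM21} for spaces with an FDD, and replace the case analysis of its Lipschitz constant by a gluing argument (Theorem \ref{FDD}).

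\section{Preliminaries}

All spaces are real, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere of $X$. Projections are always linear. A retraction of $X$ onto a subset $K$ is a map $R:X\to K$ which fixes each point of $K$.

\begin{definition}
A Banach space has the $\pi$-property if its identity operator is the pointwise limit of a bounded net of finite rank projections.
\end{definition}

Let $\beta=(e_n)$ be a fundamental sequence in $X$, that is, a sequence with dense linear span, and put $E_n=\spn\{e_1,\dots,e_n\}$. The inner radii and the heights of a bounded set $K\subset X$ relative to $\beta$ are
$$r_n=\sup\{r\ge0:\ p+rB_{E_n}\subset K\text{ for some }p\in E_n\},\qquad h_n=\sup_{x\in K}\dist(x,E_n).$$

\begin{definition}[{\cite[Definition 4.5]{HM21}}]\label{defsmall}
The set $K$ is small if one can choose $\beta$, a number $\ep\in(0,1)$ and a strictly increasing map $\sigma:\N\to\N$ so that
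\begin{equation}\label{small}
0<\frac{h_{\sigma(n)}}{r_{\sigma(n)}}\le\frac{1}{2\sigma(n)^2\big((1+2/\ep)^{\sigma(n)}+2\big)}\qquad\forall n\in\N.
\end{equation}
\end{definition}

\begin{definition}
Let $\theta>0$. Functionals $f_1,\dots,f_N\in B_{E^*}$ are $\theta$-norming for $E$ if $\max_i|f_i(e)|\ge\theta\|e\|$ for all $e\in E$.
\end{definition}

We need three textbook facts about a normed space $E$ of finite dimension $d$.
\begin{itemize}
\item $E$ has an Auerbach basis, that is, a basis of unit vectors whose coordinate functionals have norm one \cite[Proposition 1.c.3]{LT77}.
\item For $\ep\in(0,1)$, the sphere $S_{E^*}$ has an $\ep$-net with at most $(1+2/\ep)^d$ points \cite[Lemma 2.6]{MS86}. Such a net is $(1-\ep)$-norming.
\item Every open cover of $E$ has a locally finite smooth partition of unity subordinate to it.
\end{itemize}

\section{Small retracts and the $\pi$-property}

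We begin by producing a projection which behaves well on $N$ prescribed vectors. Nothing is claimed about its norm.

\begin{lemma}\label{cube}
Let $R$ be an $L$-Lipschitz retraction of a Banach space $X$ onto a subset $K$, and let $E\subset X$ be a subspace of finite dimension $d\ge1$. Suppose that $p\in E$, $r,h>0$ and $N\in\N$ satisfy
$$p+rB_E\subset K,\qquad \sup_{x\in K}\dist(x,E)\le h,\qquad 2d^2(N+2)h\le r.$$
Then for any $x_1,\dots,x_N\in X$ there is a projection $Q$ of $G=E+\spn\{x_1,\dots,x_N\}$ onto $E$ such that $\|Qx_i\|\le 6L\|x_i\|$ for all $i$.
\end{lemma}

\begin{proof}
Replacing $K$ by $K-p$ and $R$ by $R(\cdot+p)-p$, we may assume that $p=0$. Discarding the null vectors and rescaling the others, we may also assume that $\|x_i\|=h/L$ for all $i$.

The open sets $\{x\in G:\|R(x)-e\|<2h\}$, $e\in E$, cover $G$. If $(\psi_e)$ is a smooth partition of unity subordinate to them, then $\varphi(x)=\sum_e\psi_e(x)e$ is a smooth map from $G$ to $E$ with
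\begin{equation}\label{approx}
\|\varphi(x)-R(x)\|\le 2h\qquad\forall x\in G.
\end{equation}

Take an Auerbach basis $a_1,\dots,a_d$ of $E$ and put
$$(v_1,\dots,v_{d+N})=\Big(\frac rd\,a_1,\dots,\frac rd\,a_d,\ x_1,\dots,x_N\Big).$$
Write $z=\sum_kt_kv_k$, and let $\Ex$ denote the average over $(t_k)\in[-1,1]^{d+N}$. We define a linear map $T:G\to E$ by
$$Tv=\Ex\, D\varphi(z)[v].$$
The point $z_k=z-t_kv_k$ does not depend on $t_k$, and $D\varphi(z)[v_k]=\frac{\partial}{\partial t_k}\varphi(z)$ by the chain rule, whether or not the $v_k$ are linearly independent. Integrating first in $t_k$, we get
\begin{equation}\label{faces}
Tv_k=\tfrac12\,\Ex\big[\varphi(z_k+v_k)-\varphi(z_k-v_k)\big],\qquad k=1,\dots,d+N.
\end{equation}
By \eqref{approx} and \eqref{faces}, $\|Tv_k\|\le L\|v_k\|+2h$. In particular,
$$\|Tx_i\|\le 3h=3L\|x_i\|,\qquad i=1,\dots,N.$$

Now let $k\le d$. Separating the first $d$ terms of the sum from the last $N$, we write $z_k\pm v_k=y_\pm+w$, where $y_\pm\in rB_E$, $y_+-y_-=2v_k$ and $\|w\|\le Nh/L$. As $R$ fixes $y_\pm$,
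$$\|\varphi(y_\pm+w)-y_\pm\|\le 2h+\|R(y_\pm+w)-R(y_\pm)\|\le(N+2)h.$$
So \eqref{faces} gives $\|Tv_k-v_k\|\le(N+2)h$, that is,
$$\|Ta_k-a_k\|\le\frac{d(N+2)h}{r}\le\frac1{2d}.$$
Since the basis is Auerbach, $\|Te-e\|\le\frac12\|e\|$ for every $e\in E$. Hence $T|_E$ has an inverse of norm at most $2$, and $Q=(T|_E)^{-1}T$ is the required projection.
\end{proof}

The projection just found depends on the vectors $x_i$. The Hahn--Banach theorem removes this dependence.

\begin{lemma}\label{HB}
Let $E$ be a finite dimensional subspace of a Banach space $X$, let $f_1,\dots,f_N\in B_{E^*}$ be $\theta$-norming, and let $C>0$. Suppose that for any $x_1,\dots,x_N\in X$ there is a projection $Q$ of $E+\spn\{x_1,\dots,x_N\}$ onto $E$ with $\|Qx_i\|\le C\|x_i\|$ for all $i$. Then there is a projection $P$ of $X$ onto $E$ with $\|P\|\le C/\theta$.
\end{lemma}

\begin{proof}
Give $X^N$ the norm $\sum_i\|x_i\|$. To each $\mathbf x=(x_i)\in X^N$ we attach the operator
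$$u_{\mathbf x}:E\to X,\qquad u_{\mathbf x}(e)=\sum_if_i(e)x_i.$$
On the subspace $W=\{\mathbf x:u_{\mathbf x}(E)\subset E\}$, the trace $\tr u_{\mathbf x}$ is defined and is linear in $\mathbf x$. Let $\mathbf x\in W$ and take $Q$ as in the hypothesis. Then $u_{\mathbf x}(e)=Qu_{\mathbf x}(e)=\sum_if_i(e)Qx_i$, so
$$|\tr u_{\mathbf x}|=\Big|\sum_if_i(Qx_i)\Big|\le C\sum_i\|x_i\|.$$
By the Hahn--Banach theorem there are $g_1,\dots,g_N\in X^*$, of norm at most $C$, such that
\begin{equation}\label{trace}
\sum_ig_i(x_i)=\tr u_{\mathbf x}\qquad\forall\,\mathbf x\in W.
\end{equation}

Fix $x\in X$. If $\sum_i\alpha_if_i=0$, then the operator attached to $(\alpha_ix)_i$ is zero, so $\sum_i\alpha_ig_i(x)=0$ by \eqref{trace}. As the $f_i$ span $E^*$, the rule $f_i\mapsto g_i(x)$ therefore defines an element of $E^{**}=E$. In other words, there is a unique $Px\in E$ with
$$f_i(Px)=g_i(x),\qquad i=1,\dots,N.$$
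The map $P$ is linear, and $\theta\|Px\|\le\max_i|g_i(x)|\le C\|x\|$.

Finally, let $x\in E$. The tuple with $x$ in the $i$-th place and zeros elsewhere belongs to $W$, and for it \eqref{trace} reads $g_i(x)=f_i(x)$. Thus $Px=x$.
\end{proof}

The theorem of H\'ajek and Medina now follows.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space which admits an $L$-Lipschitz retraction onto a small subset $K$. Then $X$ has the $\pi$-property. More precisely, with $\beta$, $\ep$ and $\sigma$ as in Definition \ref{defsmall}, there are projections $S_n$ of $X$ onto $E_{\sigma(n)}$ which converge pointwise to the identity and satisfy
$$\|S_n\|\le\frac{6L}{1-\ep}\qquad\forall n\in\N.$$
\end{theorem}

\begin{proof}
Fix $n$ and put $E=E_{\sigma(n)}$, $d=\dim E\le\sigma(n)$, $r=r_{\sigma(n)}$ and $h=h_{\sigma(n)}$. Being a retract, $K$ is closed. So $K\cap E$ is compact, and the supremum defining $r$ is attained. Choose $N\le(1+2/\ep)^d$ functionals which are $(1-\ep)$-norming for $E$. By \eqref{small} we have $2d^2(N+2)h\le r$. Lemma \ref{cube} shows that Lemma \ref{HB} applies with $C=6L$ and $\theta=1-\ep$, and this gives $S_n$.

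The spaces $E_{\sigma(n)}$ increase and their union is dense, so for every $x\in X$
\[\|S_nx-x\|\le(1+\|S_n\|)\dist(x,E_{\sigma(n)})\longrightarrow0.\qedhere\]
\end{proof}

\begin{remark}
The rate in \eqref{small} matters only through the size of a norming set. In fact, the $\pi$-property follows as soon as $0<h_n/r_n\le q^n$ for some $q<1$ and infinitely many $n$.

To see this, fix $0<\theta<1-q$. We claim that a space $E$ of dimension $d$ has a $\theta$-norming set with $N\le d\log(1/\theta)(1-\theta)^{-d}$ elements. For large $n$ and $d\le n$ this gives $2d^2(N+2)q^n\le1$, and the two lemmas apply as before.

Bounds of this kind are known \cite{Bar12,Nas17}, and what follows is a greedy form of the usual volume argument. Having chosen $f_1,\dots,f_k$, where $k\ge0$, put $D_k=\{e\in B_E:|f_i(e)|\le\theta\text{ for all }i\le k\}$. If these functionals are not yet $\theta$-norming, then $D_k$ contains a unit vector $a$, and we pick $f_{k+1}\in S_{E^*}$ with $f_{k+1}(a)=1$. The two disjoint sets
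$$\pm\big(\theta a+(1-\theta)\{e\in D_k:f_{k+1}(e)>0\}\big)$$
lie in $D_k\setminus D_{k+1}$ and have total volume $(1-\theta)^d\vol D_k$. As $\theta B_E\subset D_k$, after $k$ steps we have $\theta^d\le\vol D_k/\vol B_E\le\exp(-k(1-\theta)^d)$, which proves the claim.
\end{remark}

\section{Retractions in spaces with an FDD}

We turn to the companion results \cite[Theorems 3.3 and 3.6]{HM21}. The set and the retraction below are those of H\'ajek and Medina. Only the Lipschitz estimate is different, and it shows that geometric decay of the radii is enough. We use the following well-known gluing principle.

\begin{lemma}\label{glue}
Let $F:V\to X$ be a map between normed spaces. If $V$ is covered by finitely many closed sets on each of which $F$ is $C$-Lipschitz, then $F$ is $C$-Lipschitz.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $\|F(x)-F(y)\|\le C\|x-y\|$ whenever $k$ of the sets cover the segment $[x,y]$. Let $A$ be one of these which contains $x$, and let $z$ be the point of $A\cap[x,y]$ closest to $y$. The estimate holds for the pair $x,z$. If $z\ne y$, the other $k-1$ sets cover $(z,y]$ and, being closed, $[z,y]$. So it holds for the pair $z,y$ too, and we add the two estimates.
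\end{proof}

Recall that an FDD of $X$ is a sequence $(X_n)$ of nonzero finite dimensional subspaces such that each $x\in X$ has a unique expansion $x=\sum_nx_n$ with $x_n\in X_n$. We write $P_nx=\sum_{i\le n}x_i$ and $P_0=0$. The FDD is monotone if $\|P_n\|\le1$ for all $n$, which can always be arranged by an equivalent renorming. In this case $\|x_n\|\le2\|x\|$.

\begin{theorem}\label{FDD}
Let $(X_n)$ be a monotone FDD of $X$, let $q\in(0,1)$ and put $\delta=2q/(1-q)$. If $0<\rho_{n+1}\le q\rho_n$ for all $n$, then
$$K=\overline{\co}\Big(\bigcup_n\rho_nB_{X_n}\Big)$$
is a compact $(5+\delta)$-Lipschitz retract of $X$. If every $X_n$ is one dimensional, it is a $(1+\delta)$-Lipschitz retract.
\end{theorem}

\begin{proof}
The set $K$ is closed, bounded and within distance $\rho_{n+1}$ of $P_n(X)$ for each $n$, so it is compact. On the dense subspace $Y=\bigcup_nP_n(X)$ put
$$s_m(x)=\sum_{i\le m}\frac{\|x_i\|}{\rho_i},\qquad t_m(x)=\rho_m\big(1-s_{m-1}(x)\big),$$
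where $s_0=0$. Each $t_m$ is Lipschitz with constant $2\sum_{i<m}\rho_m/\rho_i\le\delta$. Writing $\widehat v=v/\|v\|$ and $\widehat0=0$, define
$$R(x)=\sum_m\min\big\{\|x_m\|,\max\{t_m(x),0\}\big\}\,\widehat{x_m},\qquad x\in Y.$$
This map is the identity on
$$D=\{x\in Y:s_m(x)\le1\text{ for all }m\}=\co\Big(\bigcup_n\rho_nB_{X_n}\Big).$$
On the set $A_m=\{x\in Y:s_{m-1}(x)\le1\le s_m(x)\}$ we have $0\le t_m(x)\le\|x_m\|$ and
$$R(x)=P_{m-1}x+t_m(x)\,\widehat{x_m}\in D.$$
Any two vectors satisfy $\|w\|(\widehat v-\widehat w)=(\|w\|-\|v\|)\widehat v+(v-w)$, and hence $\|w\|\,\|\widehat v-\widehat w\|\le2\|v-w\|$. So for $x,y\in A_m$,
\begin{align*}
\|R(x)-R(y)\|&\le\|x-y\|+|t_m(x)-t_m(y)|+\|y_m\|\,\|\widehat{x_m}-\widehat{y_m}\|\\
&\le(5+\delta)\|x-y\|.
\end{align*}
If $X_m=\R b_m$ with $\|b_m\|=1$, we split $A_m$ into the two closed parts on which $x_m$ is a nonnegative, respectively nonpositive, multiple of $b_m$. There $R(x)=P_{m-1}x\pm t_m(x)b_m$, which is $(1+\delta)$-Lipschitz.

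The sets $D,A_1,\dots,A_n$ are closed in $Y$ and cover $P_n(X)$. By Lemma \ref{glue}, $R$ has the stated Lipschitz constant on each $P_n(X)$, and therefore on $Y$. Its continuous extension is a retraction of $X$ onto $\overline D=K$.
\end{proof}

\begin{corollary}[{\cite[Proposition 4.6]{HM21}}]
Every Banach space with an FDD has a small convex compact Lipschitz retract.
\end{corollary}

\begin{proof}
Let $\beta$ list bases of $X_1,X_2,\dots$ in this order, and put $\sigma(n)=\dim P_n(X)$. In a norm which makes the FDD monotone, the set $K$ of Theorem \ref{FDD} satisfies
$$0<h_{\sigma(n)}\le\rho_{n+1},\qquad r_{\sigma(n)}\ge\Big(2\sum_{i\le n}\rho_i^{-1}\Big)^{-1}.$$
Returning to the original norm changes the ratios $h_{\sigma(n)}/r_{\sigma(n)}$ by at most a fixed factor. So the $\rho_n$ can be chosen inductively to satisfy \eqref{small}.
\end{proof}

\end{document}
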